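# A short proof of the Talay–Tubaro expansion for singular Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Journel obtained a weak error expansion, to all orders and uniformly in time, for an explicit scheme with rejection for Langevin dynamics in a singular potential, such as the Lennard-Jones potential. We give a short proof of this expansion, of its stationary version, and of the underlying semigroup estimates. One Girsanov identity replaces the hypocoercivity argument in weighted Sobolev spaces. One Taylor estimate gives both consistency and stability of the scheme. We also repair a gap in the original stability argument.

## 1. Introduction

### Setting

Fix $\beta,\gamma>0$, and put $\sigma=\sqrt{2\gamma/\beta}$ and $\zeta=4d\gamma/\beta$. Let $\mathcal D\subset\mathbb R^d$ be open and connected. Let $U:\mathcal D\to[0,\infty)$ be smooth, and set $U=\infty$ outside $\mathcal D$. We assume:

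* **(U1)** The sets $\{U\le r\}$ are compact, and $\int e^{-\beta U}<\infty$.
* **(U2)** As $U\to\infty$, we have $|\nabla U|\to\infty$ and $|\nabla^2U|/|\nabla U|^2\to0$.
* **(U3)** Each derivative of $U$ is $O((1+U)^N)$ for some $N$.

Write $z=(x,y)\in\mathcal X=\mathcal D\times\mathbb R^d$ and $H(z)=U(x)+|y|^2/2$. The Langevin process $Z=(X,Y)$ solves
$$\mathrm dX=Y\,\mathrm dt,\qquad \mathrm dY=-(\nabla U(X)+\gamma Y)\,\mathrm dt+\sigma\,\mathrm dB .$$
Its semigroup is $P_t$, its Gibbs probability measure is $\mu\propto e^{-\beta H}\mathrm dz$, and its generator is
$$L=y\cdot\nabla_x-(\nabla U+\gamma y)\cdot\nabla_y+\tfrac{\gamma}{\beta}\Delta_y .$$
Define
$$\|f\|_{m,c}=\max_{|\alpha|\le m}\ \sup_{\mathcal X}\,e^{-cH}|\partial^\alpha f| .$$
Let $\mathcal P$ be the class of smooth $f$ such that, for every $m$, $\|f\|_{m,c}<\infty$ for some $c\in(0,\beta)$.

The scheme has step $\delta\in(0,1)$ and a parameter $\ell>0$. Put
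$$a=\frac{\nabla U}{1+|\nabla U|^2},\qquad \phi=H+\zeta\,y\cdot a(x),\qquad \Lambda=\delta^{-\ell},\qquad \mathcal H=\{z\in\mathcal X:\phi(z)\le\Lambda\}.$$
From $z$, draw a standard Gaussian vector $G$ and propose $z'=(x',y')$, where
$$y'=y-\delta(\nabla U(x)+\gamma y)+\sigma\sqrt\delta\,G,\qquad x'=x+\delta y'.$$
Move to $z'$ if $z'\in\mathcal H$, and otherwise stay at $z$. This defines a Markov kernel $Q$ on the compact set $\mathcal H$.

**Theorem.** Assume (U1)–(U3).

**(a)** For every $m$ and $0<c<b<\beta$, there are $C,q>0$ such that
$$\|P_tf-\mu(f)\|_{m,b}\le Ce^{-qt}\|f\|_{m,c}\qquad(t\ge0,\ f\in\mathcal P).$$

Moreover, there is $\ell_0>0$ such that the following hold for all $\ell\in(0,\ell_0)$, $f\in\mathcal P$ and $k\ge0$.

**(b)** There are $C$ and $b<\beta$ such that, for all small $\delta$, all $n\ge0$ and all $z\in\mathcal H$,
$$\Big|Q^nf(z)-P_{n\delta}f(z)-\sum_{j=1}^k\delta^ju_j(n\delta,z)\Big|\le C\delta^{k+1}e^{bH(z)} .$$

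**(c)** For $\delta<\delta_0(\ell)$, the kernel $Q$ has a unique invariant probability measure $\mu_\delta$, and $\sup_{\mathcal H}|Q^nf-\mu_\delta(f)|$ decays exponentially in $n$. As $\delta\to0$,
$$\mu_\delta(f)=\mu(f)+\sum_{j=1}^k\tilde C_j\delta^j+O(\delta^{k+1}).$$

The coefficients $u_j$ and $\tilde C_j$ are given by (13). They do not depend on $\delta$, $\ell$ or $k$.

Parts (a), (b) and (c) contain Theorems 1, 2 and 3 of Journel [J]. Note that any fixed $z\in\mathcal X$ lies in $\mathcal H$ for small $\delta$. Three points in the statements of [J] need interpretation.

* Its hypotheses imply (U1)–(U3) when read as in [HeM], which it follows: $U$ blows up at $\partial\mathcal D$, and limits are taken as $U\to\infty$. The additive constant in its lower bound on $|\nabla U|^2$ must carry a minus sign, since $U$ has a minimum.
* Uniqueness of $\mu_\delta$ is meant on $\mathcal H$. An outside point from which no proposal reaches $\mathcal H$ is absorbing.
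* The threshold $\delta_0$ must depend on $\ell$. If $\ell\to0$ with $\delta$ fixed, then $\Lambda\to1$ and $\mathcal H$ may be empty.

### Previous work

Weak error expansions go back to Talay and Tubaro [TT]. Talay [T] and Kopec [K] treated implicit Langevin schemes for potentials of polynomial growth. For singular potentials, Herzog and Mattingly [HeM] proved exponential convergence in weighted total variation, which is the case $m=0$ of (a). Baudoin, Gordina and Herzog [BGH] proved convergence in a weighted $H^1$ norm.

To my knowledge, [J] contains the only previous proof of the theorem. Recent work on explicit schemes concerns nonsingular potentials [CCHT], or finite-time strong error under a monotonicity condition [JM].

### What is new

1. **Semigroup estimates.** The proof of (a) in [J] builds on [BGH]. It uses Hörmander's theorem, Gamma calculus, a local Poincaré inequality, an induction over modified Sobolev norms, the Lumer–Phillips theorem and Sobolev embedding. We replace all of these by a deterministic shift of the path. Guillin and Wang [GW] used this shift to obtain a first-derivative formula for nonsingular drifts. We observe that it gives all derivatives at once, uniformly under truncation of a singular potential. It also gives the minorization needed for Harris' theorem.

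2. **The expansions.** One recursion, in the spirit of [TT, DF], gives both expansions to every order. In [J], only the first order is written out, and the stationary expansion has a separate proof. We also need no auxiliary numerical scheme and no inverse function argument.

3. **Stability.** Section 4.1 of [J] asserts that $e^{b\phi}$ is a Lyapunov function for every $b<\beta$. This is false in general (see the remark in Section 3). We use a cut-off function as in [HeM], and show that rejection is harmless on average. The scheme itself is unchanged.

Apart from classical facts about stochastic differential equations, we quote only the following theorem.

**Harris' theorem** [HaM]. *Let $\Pi$ be a Markov kernel and $V\ge0$ a measurable function with $\Pi V\le\rho V+(1-\rho)K$, where $\rho\in(0,1)$ and $K>0$. Suppose that $\Pi(z,\cdot)\ge\nu$ for all $z\in\{V\le3K\}$, where $\nu$ is a nonzero measure. Then $\Pi$ has a unique invariant probability measure $\pi$, and $\pi(V)<\infty$. There are $C,q>0$ such that $|\Pi^ng-\pi(g)|\le Ce^{-qn}(1+V)$ whenever $|g|\le1+V$.*

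**Conventions.** Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The positive constants $C,N,q,\varepsilon$ may change from line to line. Unless indicated, they do not depend on $z,t,n,\delta$ or the truncation level $R$ below.

Powers of $1+H$ can be absorbed by slightly increasing $c$ in $e^{cH}$. In particular, $\mathcal P$ is stable under differential operators whose coefficients are polynomials in $y$ and $\nabla U$.

## 2. Derivative bounds by shifting the path

### Energy bound and truncation

A direct computation gives $Le^{\beta H}=d\gamma\,e^{\beta H}$. Hence $e^{\beta H(Z_t)-d\gamma t}$ is a positive local martingale. With $H_t^*=\sup_{s\le t}H(Z_s)$, optional stopping gives
$$\mathbb P_z\big(H_t^*>H(z)+r\big)\le e^{d\gamma t-\beta r}.$$
So the process stays in $\mathcal X$ for all time, and
$$\mathbb E_z\,e^{bH_t^*}\le\frac{\beta e^{d\gamma t}}{\beta-b}\,e^{bH(z)}\qquad(0<b<\beta).\tag{1}$$

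For $R\ge1$, let $U_R(x)=\int_0^{U(x)}\chi(v/R)\,\mathrm dv$. This function is smooth on $\mathbb R^d$, equals $U$ on $\{U\le R\}$, and is constant outside the compact set $\{U\le2R\}$. On that set $U\le2U_R$, so (U3) gives
$$|\partial^\alpha U_R|\le C_\alpha(1+U_R)^{N_\alpha}\quad\text{uniformly in }R.\tag{2}$$

Let $H_R$, $Z^R$ and $P^R_t$ be the corresponding energy, process and semigroup. They also satisfy (1). The processes $Z^R$ and $Z$ agree until the potential reaches $R$.

Classically, $e^{-\beta H_R}\mathrm dz$ is invariant for $P_t^R$. Letting $R\to\infty$, Fatou's lemma gives $\mu P_t\le\mu$. Both sides are probability measures, so $\mu$ is invariant.

### The shift identity

Let $h:[0,t]\to\mathbb R^d$ be smooth and deterministic, and put $\mathbf h=(h,\dot h)$. Then $Z^R+\mathbf h$ solves the same equation as $Z^R$, with $\mathrm dB$ replaced by $\mathrm dB+\theta\,\mathrm ds$, where
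$$\sigma\theta_s=\ddot h_s+\gamma\dot h_s+\nabla U_R(X^R_s+h_s)-\nabla U_R(X^R_s).$$
The process $\theta$ is bounded. By Girsanov's theorem, every bounded functional $F$ of the path on $[0,t]$ satisfies
$$\mathbb E_{z+\mathbf h_0}F(Z^R)=\mathbb E_z\big[F(Z^R+\mathbf h)\,M\big],\tag{3}$$
where $M=\exp\big(-\int_0^t\theta\cdot\mathrm dB-\frac12\int_0^t|\theta|^2\,\mathrm ds\big)$. Since $\dot X^R=Y^R$, the path $\theta$ is $C^1$. Integration by parts gives
$$\log M=-\theta_t\cdot B_t+\int_0^t\big(\dot\theta_s\cdot B_s-\tfrac12|\theta_s|^2\big)\,\mathrm ds.\tag{4}$$

**Lemma 1.** *The semigroup preserves $\mathcal P$. For every $m$ and $0<c<b<\beta$, there is $C$ such that all $f\in\mathcal P$ satisfy*
$$\sup_{t\le1}\|P_tf\|_{m,b}\le C\|f\|_{m,c},\qquad \|P_1f\|_{m,b}\le C\|f\|_{0,c}.$$

*Proof.* Let $f_R=\chi(2H/R)f$, extended by zero. It is supported in $\{H\le R\}$, where $H=H_R$. Thus
$$|\partial^\alpha f_R|\le C\|f\|_{|\alpha|,c}\,(1+H_R)^Ne^{cH_R}.$$
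For $w=(w_1,w_2)\in\mathbb R^{2d}$, take $h_s=\chi(2s)(w_1+sw_2)$. Then $\mathbf h$ is linear in $w$, with $\mathbf h_0=w$ and $\mathbf h_1=0$. For $t\le1$, (3) gives
$$P^R_tf_R(z+w)=\mathbb E_z\big[f_R(Z^R_t+\mathbf h_t)\,M\big].\tag{5}$$
The process $Z^R$ on the right does not depend on $w$.

We first justify differentiating (5) near $w=0$, for fixed $R$ and $z$. Put $B^*=1+\sup_{s\le1}|B_s|$. Since $\nabla U_R$ is bounded, $\sup_{s\le1}|Y_s^R|\le C_{R,z}B^*$. By (4), each $w$-derivative of $\log M$ is at most $C_{R,z}(B^*)^2$ in absolute value for $|w|\le1$. As $M=1$ at $w=0$, we also get $M\le\exp(C_{R,z}|w|(B^*)^2)$. The variable $B^*$ has Gaussian tails, so dominated convergence applies for small $|w|$.

At $w=0$ the bounds are uniform in $R$. Indeed, there the $w$-derivatives of $\theta_s$ and $\dot\theta_s$ are polynomials in $Y_s^R$ and the derivatives of $U_R$ at $X_s^R$. Put $E^*=\sup_{s\le1}H_R(Z_s^R)$. By (2) and (4),
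$$\big|\partial_w^\alpha M\big|_{w=0}\le C(B^*)^{N}(1+E^*)^N .$$
For $|\alpha|\le m$, the Leibniz rule, Hölder's inequality and (1) now give
$$|\partial^\alpha P_t^Rf_R(z)|\le C\|f\|_{m,c}\,\mathbb E_z\big[(B^*)^N(1+E^*)^Ne^{cE^*}\big]\le C\|f\|_{m,c}\,e^{bH(z)}.$$
When $t=1$, no derivative falls on $f_R$, because $\mathbf h_1=0$. In that case $\|f\|_{m,c}$ may be replaced by $\|f\|_{0,c}$.

It remains to let $R\to\infty$. We have $f_R(Z_t^R)=f(Z_t)$ once $R>2H_1^*$. Also $|f_R(Z_t^R)|\le\|f\|_{0,c}\,e^{cH_1^*}$, because either the two processes agree or $H_1^*\ge R$. By (1) and dominated convergence, $P_t^Rf_R\to P_tf$ pointwise.

The derivatives of every order are locally bounded uniformly in $R$. By Arzelà–Ascoli, $P_tf$ is smooth and inherits the bounds. Iterating gives $P_t\mathcal P\subset\mathcal P$ for all $t$. ∎

For $f\in\mathcal P$, Itô's formula and (1) give $P_tf=f+\int_0^tP_sLf\,\mathrm ds$. By Lemma 1 and iteration of this identity, $P_tf$ is smooth in $(t,z)$. Applying the identity to $P_tf\in\mathcal P$ and differentiating at time zero gives
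$$\partial_tP_tf=LP_tf.\tag{6}$$

## 3. Exponential decay

Given $b\in(0,\beta)$ and $S\ge1$, define
$$\tilde a=(1-\chi(U/S))\,a,\qquad \psi=H+\zeta\,y\cdot\tilde a,\qquad V=V_b=e^{b\psi}.$$
Since $|a|\le1/2$,
$$|\phi-H|\le\zeta\sqrt H,\qquad|\psi-H|\le\zeta\sqrt H.\tag{7}$$
Thus $V$ has compact sublevel sets, and $C^{-1}e^{cH}\le V\le Ce^{c'H}$ whenever $0\le c<b<c'$.

**Lemma 2.** *For $S$ large enough, depending on $b$, there are $\lambda,K>0$ such that $LV\le-\lambda(V-K)$.*

*Proof.* We compute
$$\frac{LV}{bV}=\frac\zeta4-\gamma|y|^2+\frac{b\gamma}{\beta}|y+\zeta\tilde a|^2+\zeta\big(y\cdot(\nabla\tilde a)y-\gamma\,y\cdot\tilde a-\nabla U\cdot\tilde a\big).\tag{8}$$
By (U2), $a$ and $\nabla a$ tend to $0$ as $U\to\infty$. Differentiating the cutoff contributes $O(|a||\nabla U|/S)=O(1/S)$. Hence $\tilde a$ and $\nabla\tilde a$ tend to $0$ uniformly as $S\to\infty$. For large $S$, therefore,
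$$\frac{LV}{bV}\le\zeta\Big(\frac12-\nabla U\cdot\tilde a\Big)-\frac\gamma2\Big(1-\frac b\beta\Big)|y|^2 .$$
Here $\nabla U\cdot\tilde a$ is nonnegative and tends to $1$ as $U\to\infty$. So the right side is at most $-\zeta/4$ outside a compact set. ∎

For each $b$ we fix such an $S$.

*Remark.* The cutoff is needed. Without it, at a nondegenerate minimum $x_0$ of $U$, the right side of (8) equals
$$\zeta/4+\zeta\,y\cdot\nabla^2U(x_0)y-\gamma(1-b/\beta)|y|^2 .$$
For $b$ close to $\beta$, this tends to $+\infty$ with $|y|$.

The following choices serve for both the diffusion and the scheme. Given $V$, take a connected open set $O$, with compact closure in $\mathcal D$, that contains the positions of all points of $\{V\le6K\}$. Fix $x_*\in O$. Choose $r>0$ such that the closed $r$-neighbourhood $O_r$ of $O$ lies in $\mathcal D$.

**Proof of (a).** Choose $c<b_1<b_2<b$, and let $V=V_{b_1}$. Lemma 2, Itô's formula and Fatou's lemma give
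$$P_tV\le e^{-\lambda t}V+(1-e^{-\lambda t})K .$$

We now prove a minorization on $\{V\le3K\}$. Take $R>\max_{O_r}U$, and start $Z^R$ at $z_*=(x_*,0)$. By continuity of paths, there is $\tau\in(0,1]$ such that the event
$$T=\{|Z_s^R-z_*|+|B_s|\le r\text{ for all }s\le\tau\}$$
has positive probability.

For $z\in\{V\le3K\}$, choose a smooth $h$ with $x_*+h_s\in O$, $\mathbf h_0=z-z_*$ and $\mathbf h_\tau=0$. Adding $\chi(2s/\tau)(w_1+sw_2)$ to $h$ gives such a path for every nearby point $z+w$. By compactness, these paths can be chosen uniformly bounded in $C^3$.

On $T$, the quantities $\theta$, $\dot\theta$ and $B$ are then uniformly bounded, so $M\ge\varepsilon$ by (4). Also $X^R+h$ stays in $O_r$, where the truncation has no effect. Thus (3) gives
$$P_\tau(z,\cdot)\ge\varepsilon\,\mathbb P_{z_*}\big(\{Z^R_\tau\in\cdot\}\cap T\big).$$

Harris' theorem applies to $P_\tau$, whose invariant measure is $\mu$. Using $P_sV\le V+K$ for intermediate times, we get
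$$\|P_tf-\mu(f)\|_{0,b_2}\le Ce^{-qt}\|f\|_{0,c}.$$
For $t\ge1$, apply the second bound of Lemma 1 to $P_tf-\mu(f)=P_1(P_{t-1}f-\mu(f))$. For $t\le1$, use the first bound and $|\mu(f)|\le C\|f\|_{0,c}$. ∎

## 4. One step of the scheme

Choose $\kappa\ge1$ such that the derivatives of orders $1$ to $4$ of $U,H,\phi,\psi$ are $O((1+H)^\kappa)$. The difference $\psi-\phi$ is linear in $y$ and compactly supported in $x$, so $\kappa$ can be chosen independently of $b$. Set
$$\ell_0=\frac1{8\kappa},$$
and fix $\ell\in(0,\ell_0)$. By (7), $1+H\le C\Lambda$ on $\mathcal H$. Also $\delta\Lambda^{8\kappa}\to0$ as $\delta\to0$.

In this section $z\in\mathcal H$, and $\delta$ is smaller than a threshold independent of $z$.

The proposal is $z'=z(\sqrt\delta)$, where $z(s)=(x(s),y(s))$ is the polynomial curve
$$y(s)=y+s\sigma G-s^2(\nabla U(x)+\gamma y),\qquad x(s)=x+s^2y(s).$$
Define
$$A_jf(z)=\frac1{(2j)!}\,\mathbb E\Big[\partial_s^{2j}f(z(s))\big|_{s=0}\Big].$$
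These are differential operators whose coefficients are polynomials in $y$ and $\nabla U$. We have $A_0=I$, $A_1=L$, and $A_j1=0$ for $j\ge1$. Introduce the events
$$\Omega=\{|G|\le\delta^{-1/4}\},\qquad\mathcal R=\Omega\cap\{z'\notin\mathcal H\}.$$

**Lemma 3.**

*(i) There is a ball $\mathcal B_z\subset\mathcal X$ centred at $z$ on which $U,H,\phi,\psi$ differ from their values at $z$ by at most $1$. On $\Omega$, it contains $z(s)$ for $0\le s\le\sqrt\delta$. If $\mathcal R\neq\emptyset$, then $H(z)\ge\Lambda/2$.*

*(ii) For smooth $f$ and $k\ge0$,*
$$Qf(z)=\sum_{j=0}^k\delta^jA_jf(z)-\mathbb E[f(z')-f(z);\mathcal R]+\mathrm{Err},$$
*where*
$$|\mathrm{Err}|\le C\delta^{k+1}\Big((1+H(z))^{(2k+2)\kappa}\max_{|\alpha|\le2k+2}\sup_{\mathcal B_z}|\partial^\alpha f|+\|f\|_{0,\beta}\Big).$$

*Proof.* (i) On $\Omega$ we have $|z(s)-z|\le C\delta^{1/4}$. Let $\mathcal B_z$ be the closed ball of this radius. Follow a radius from $z$ as long as $H\le H(z)+1$, a condition that defines a compact subset of $\mathcal X$. Along the way, the four functions change by $O(\delta^{1/4}\Lambda^\kappa)=o(1)$. So the level $H(z)+1$ is never reached, and the ball has the stated properties.

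If $\mathcal R\ne\emptyset$, then $\phi(z)\ge\Lambda-1$, and (7) gives $H(z)\ge\Lambda/2$.

(ii) We have $\mathbb P(\Omega^c)\le C\exp(-\delta^{-1/2}/4)$, while $|f|\le e^{C\Lambda}\|f\|_{0,\beta}$ on $\mathcal H$. The chain stays in $\mathcal H$ and $\Lambda\le\delta^{-1/8}$. Hence $\Omega^c$ contributes $O(\delta^{k+1})\|f\|_{0,\beta}$ to $Qf(z)$.

The contribution of $\Omega$ is
$$\mathbb E[f(z');\Omega]-\mathbb E[f(z')-f(z);\mathcal R].$$
In the first term, expand $s\mapsto f(z(s))$ to order $2k+1$. All $s$-derivatives of $z(s)$ are $O((1+H(z))^\kappa+|G|)$, so the Taylor remainder obeys the stated bound. By Cauchy–Schwarz, so does the cost of removing $\mathbf 1_\Omega$ from the Taylor polynomial. The odd terms have mean zero, since $z(s)$ is unchanged under $(s,G)\mapsto(-s,-G)$. ∎

Let $0<c<b<\beta$. By (i), the rejection term is at most $C\|f\|_{0,c}\,e^{-(b-c)\Lambda/2}e^{bH(z)}$ in absolute value. We obtain the consistency estimate
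$$\Big|Qf-\sum_{j=0}^k\delta^jA_jf\Big|\le C\delta^{k+1}\|f\|_{2k+2,c}\,e^{bH}\quad\text{on }\mathcal H.\tag{9}$$

The same lemma gives stability.

**Lemma 4.** *Let $V=V_b$ and $\rho=1-\lambda\delta/2$. For small $\delta$ and all $n$,*
$$Q^nV\le\rho^nV+(1-\rho^n)\,2K\quad\text{on }\mathcal H.\tag{10}$$

*Proof.* Put $\xi=\phi(z')-\phi(z)$ and $\eta=\psi(z')-\psi(z)$ on $\Omega$, and $\xi=\eta=0$ elsewhere. We claim that
$$\mathbb E[\eta;\mathcal R]\ge-C\delta^2.\tag{11}$$

Assume this for now. On $\Omega$, convexity gives $V(z')-V(z)\ge b\eta V(z)$. On $\mathcal B_z$, the derivatives of $V$ of order at most $4$ are $O(\Lambda^{4\kappa}V(z))$. Also $\|V\|_{0,\beta}<\infty$ and $\inf V>0$. So Lemma 3 with $k=1$, followed by Lemma 2, gives
$$QV\le V+\delta LV+C\delta^2\Lambda^{8\kappa}V\le\rho V+\lambda\delta K .$$
Iteration yields (10).

We now prove (11), and may assume $\mathcal R\neq\emptyset$. If $U(x)\ge2S+1$, then $\psi=\phi$ on $\mathcal B_z$. In that case $\eta=\xi>0$ on $\mathcal R$, and (11) holds.

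Otherwise, the positions in $\mathcal B_z$ lie in the fixed compact set $\{U\le2S+2\}$. There $U,a,\tilde a$ and their first derivatives are bounded. Since $H(z)\ge\Lambda/2$, we have $\Lambda/2\le|y|^2\le C\Lambda$. On $\Omega$,
$$y'-y=\sigma\sqrt\delta\,G+O(\delta|y|),\qquad x'-x=O(\delta|y|).$$
Using $\delta|y|^2\le C\sqrt\delta$ and $\sqrt\delta\,|G|\le1$, we find that on $\Omega$ both $\xi$ and $\eta$ have the form
$$\sigma\sqrt\delta\;y\cdot G+O\big(\sqrt\delta\,(1+|G|)\big).\tag{12}$$

The event $\{|G-y/|y||\le1/2\}\subset\Omega$ has a fixed positive probability, and on it $y\cdot G\ge|y|/2$. Hence $\mathbb E\,\xi^+\ge\varepsilon\sqrt{\delta\Lambda}$.

Now $\mathcal R=\{\xi^+>\Lambda-\phi(z)\}$. Conditioning a random variable to exceed a threshold cannot decrease its mean, so
$$\mathbb E[\xi;\mathcal R]\ge\varepsilon\sqrt{\delta\Lambda}\;\mathbb P(\mathcal R).$$
Splitting according to whether $1+|G|\le\Lambda^{1/4}$, the Gaussian tail bound gives
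$$\mathbb E[1+|G|;\mathcal R]\le\Lambda^{1/4}\,\mathbb P(\mathcal R)+C\delta^2.$$
By (12), $\eta\ge\xi-C\sqrt\delta\,(1+|G|)$. Therefore
$$\mathbb E[\eta;\mathcal R]\ge\sqrt\delta\,\big(\varepsilon\Lambda^{1/2}-C\Lambda^{1/4}\big)\,\mathbb P(\mathcal R)-C\delta^2 .$$
The bracket is positive for small $\delta$, which proves (11). ∎

## 5. The expansions

### The coefficients

Let $\mathcal E$ be the class of smooth functions on $[0,\infty)\times\mathcal X$ for which each derivative in $(t,z)$, including the function itself, is $O(e^{-qt+bH})$. Here $q>0$ and $b<\beta$ may depend on the derivative. By (a) and (6), $P_tf-\mu(f)\in\mathcal E$.

For $g\in\mathcal E$, let $u(t)=\int_0^tP_{t-s}g(s)\,\mathrm ds$. By Lemma 1 and (6), $u$ is smooth and $\partial_tu=Lu+g$. Moreover,
$$u(t)-\int_0^\infty\mu(g(s))\,\mathrm ds=\int_0^t\big(P_{t-s}g(s)-\mu(g(s))\big)\,\mathrm ds-\int_t^\infty\mu(g(s))\,\mathrm ds .$$
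This function belongs to $\mathcal E$. Indeed, (a) bounds its space derivatives, and the equation for $u$ then bounds the derivatives involving time.

For $i\ge1$, put $D_i=A_i-\partial_t^i/i!$. These operators preserve $\mathcal E$ and annihilate constants. Set $u_0(t)=P_tf$ and $\tilde C_0=\mu(f)$. For $j\ge1$, define
$$g_j=\sum_{i=2}^{j+1}D_iu_{j+1-i},\qquad u_j(t)=\int_0^tP_{t-s}g_j(s)\,\mathrm ds,\qquad\tilde C_j=\int_0^\infty\mu(g_j(s))\,\mathrm ds.\tag{13}$$
For example, $g_1(s)=(A_2-\frac12L^2)P_sf$.

By induction, $g_j$ and $u_j-\tilde C_j$ belong to $\mathcal E$. Since $D_1=L-\partial_t$, we have $D_1u_0=0$ and $D_1u_j=-g_j$. Equivalently,
$$\sum_{i=1}^mD_iu_{m-i}=0\qquad(m\ge1).\tag{14}$$

### Proof of (b)

For $j\le k$, apply (9) and Taylor's formula in time to $u_j-\tilde C_j$. For some $q>0$ and $c<\beta$, we get on $\mathcal H$
$$Qu_j(t)-u_j(t+\delta)=\sum_{i=1}^{k+1-j}\delta^iD_iu_j(t)+O\big(\delta^{k+2-j}e^{-qt+cH}\big).$$
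Let $v=\sum_{j=0}^k\delta^ju_j$, so that $v(0)=f$. Multiply the last display by $\delta^j$ and sum over $j$. The main terms cancel by (14). Taking $c<b_1<b<\beta$ and $V=V_{b_1}$, we obtain
$$|Qv(t)-v(t+\delta)|\le C\delta^{k+2}e^{-qt}\,V .$$
Now telescope:
$$Q^nf-v(n\delta)=\sum_{p=0}^{n-1}Q^{n-1-p}\big(Qv(p\delta)-v((p+1)\delta)\big).$$
By (10), the absolute value of the right side is at most
$$C\delta^{k+2}(V+2K)\sum_{p\ge0}e^{-qp\delta}\le C\delta^{k+1}e^{bH}.\qquad∎$$

### Proof of (c)

Take $V=V_{\beta/2}$, with $O,x_*,r$ as in Section 3. Fix $\delta\le r$ so small that (10) holds and $O_r\times\{|y|\le1\}\subset\mathcal H$.

The set $\overline O$ is compact and connected. Hence there is $m=m(\delta)\ge2$ such that every $x\in O$ begins a sequence $x=x_0,x_1,\dots,x_m$ in $\overline O$ with steps at most $\delta/2$ and $x_{m-1}=x_m=x_*$.

Suppose the current position is within $\delta/4$ of $x_{i-1}$. Any proposed position within $\delta/4$ of $x_i$ lies in $O_r$ and corresponds to a velocity $|y'|\le1$, so it is accepted. The proposed position is Gaussian, with covariance $\sigma^2\delta^3I$ and a mean that is bounded over $\mathcal H$. Its density on $O_r$ is therefore bounded below by a positive constant depending on $\delta$.

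Following the sequence for $m$ steps gives
$$Q^m(z,\cdot)\ge\varepsilon_\delta\,\nu\qquad\text{for }z\in\mathcal H\cap\{V\le6K\}.$$
Here $\nu$ is the image of Lebesgue measure on $\{|p-x_*|\le\delta/4\}^2$ under $(p,p')\mapsto(p',(p'-p)/\delta)$.

By (10), Harris' theorem applies to $Q^m$ and gives a unique invariant probability measure $\mu_\delta$. The measure $\mu_\delta Q$ is also $Q^m$-invariant, so it equals $\mu_\delta$. Thus $\mu_\delta$ is the unique invariant probability measure of $Q$. Since $V$ is bounded on $\mathcal H$ and $Q$ contracts the supremum norm, $Q^nf\to\mu_\delta(f)$ uniformly and exponentially fast.

Finally, fix $z\in\mathcal X$ and let $n\to\infty$ in (b). Since $u_j(t,z)\to\tilde C_j$ as $t\to\infty$, we get, for all small $\delta$,
$$\Big|\mu_\delta(f)-\sum_{j=0}^k\tilde C_j\delta^j\Big|\le C\delta^{k+1}.\qquad∎$$

## References

[BGH] F. Baudoin, M. Gordina, D. P. Herzog, *Gamma calculus beyond Villani and explicit convergence estimates for Langevin dynamics with singular potentials*, Arch. Ration. Mech. Anal. 241 (2021), 765–804.

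[CCHT] C. Chen, X. Chen, J. Hong, M. V. Tretyakov, *Explicit geometric integrators for Langevin equations with superquadratic potentials*, arXiv:2611.19791.

[DF] A. Debussche, E. Faou, *Weak backward error analysis for SDEs*, SIAM J. Numer. Anal. 50 (2012).

[GW] A. Guillin, F.-Y. Wang, *Degenerate Fokker–Planck equations: Bismut formula, gradient estimate and Harnack inequality*, J. Differential Equations 253 (2012); arXiv:1103.2817.

[HaM] M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Progr. Probab. 63 (2011), 109–117.

[HeM] D. P. Herzog, J. C. Mattingly, *Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials*, Comm. Pure Appl. Math. 72 (2019); arXiv:1711.02250.

[J] L. Journel, *Weak error expansion of a numerical scheme with rejection for singular Langevin process*, ESAIM Math. Model. Numer. Anal. 58 (2024), 1153–1184; arXiv:2306.13523. Our comments refer to the arXiv text with this title.

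[JM] T. Johnston, P. Monmarché, *A Lyapunov-tamed Euler method for singular SDEs*, arXiv:2601.16878.

[K] M. Kopec, *Weak backward error analysis for Langevin process*, BIT 55 (2015); arXiv:1310.2599.

[T] D. Talay, *Stochastic Hamiltonian systems: exponential convergence to the invariant measure, and discretization by the implicit Euler scheme*, Markov Process. Related Fields 8 (2002).

[TT] D. Talay, L. Tubaro, *Expansion of the global error for numerical schemes solving stochastic differential equations*, Stochastic Anal. Appl. 8 (1990).
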